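# The fundamental group of a maximizing sextic with a type D singular point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, free of machine computation, of Degtyarev's theorem that the fundamental group of an irreducible maximizing simple sextic with a type $\mathbf D$ singular point is $\mathbb Z_2*\mathbb Z_3$ or $\mathbb Z_6$, according as the sextic is or is not of torus type. The same argument covers the sextics that also have a type $\mathbf E$ point.

## 1. Introduction

### 1.1. Principal results

We reprove the main theorem of [D6], stated below as Theorem 1.2.1. The original proof develops a theory of slopes to obtain presentations of the groups and then runs through tables with 30 rows. Eight rows are settled by hand and the other 22 by GAP. For sextics with a type $\mathbf E$ point it refers to three further papers [D3, D4, D5]. These results are collected in the monograph [D7] and used in [AD]. I know of no earlier proof that avoids the computer.

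Our proof needs only a few local relations. In each case, after division by a central element, the group is generated by an element $t$ and an involution $u$, and a few lines of algebra finish the argument. The main tool is that a braid relation of *odd* length provides an inner automorphism interchanging two meridians. For example, applying this automorphism to a second relation settles at once all sextics with a $\mathbf D_5$ point whose two distinguished regions are adjacent (Subsection 5.3).

### 1.2. Plane sextics

A sextic $C\subset\mathbb P^2$ is *simple* if it has only $\mathbf A$–$\mathbf D$–$\mathbf E$ singularities, and a simple sextic is *maximizing* if its total Milnor number is $19$. A sextic is of *torus type* if it has an equation $h_2^3+h_3^2=0$ with $\deg h_i=i$.

**Theorem 1.2.1** (Degtyarev [D6]). *Let $C$ be an irreducible maximizing simple sextic having a singular point of type $\mathbf D$, and put $G=\pi_1(\mathbb P^2\smallsetminus C)$. Then $G\cong\bar{\mathbb B}_3:=\mathbb B_3/(\sigma_1\sigma_2)^3\cong\mathbb Z_2*\mathbb Z_3$ if $C$ is of torus type, and $G\cong\mathbb Z_6$ otherwise.*

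Besides the basic theory of elliptic surfaces [Ko] and of braid monodromy [vK], we quote two facts. They are used only in the last paragraph of the proof.

- **(T1)** The group of a sextic of torus type maps onto $\bar{\mathbb B}_3$ (see [Z] and [D1, §3.2]).
- **(T2)** Give $\mathbf A_{3k-1}$ weight $k$, give $\mathbf E_6$ weight $2$, and give all other simple singularities weight $0$. An irreducible simple sextic of total weight $6$ with a singular point of weight $0$ other than $\mathbf A_1$ is of torus type ([D1]; see also [AD, §2.4]).

The geometric setting is Degtyarev's, although we prove what we need of it. Skeletons and their braid monodromy come from [D2]. The relations of Proposition 3.2.1 are equivalent to relations in [D6], and the removal of the bigon and the maps of Section 4 are also taken from there. That paper also divides by a central element in one case and uses the Hopf property, in an argument credited to Artal Bartolo. The count in Subsection 2.2 is Nori's [N]. The word calculations in Subsection 5.2 are in the spirit of [BM] and [CCR]. The new part of this paper is Section 5.

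### 1.3. Contents of the paper

Section 2 attaches a planar map to $C$, and Section 3 explains how to read relations from it. Section 4 describes the maps that can occur. Theorem 1.2.1 is proved in Section 5.

## 2. The trigonal curve and its skeleton

Throughout, $C$ is as in Theorem 1.2.1 and $P\in C$ is a point of type $\mathbf D_p$. In this section we study the projection of $C$ from $P$.

### 2.1. The elliptic pencil

A singular point with $r$ branches has $\mu=2\delta-r+1$. Since $\sum\delta\le10$ and $\sum\mu=19$, we get $\sum(r-1)\le1$. Hence $p$ is odd and all other singular points are unibranch, *i.e.*, of type $\mathbf A_{2k}$, $\mathbf E_6$, or $\mathbf E_8$. If $p\ge7$, put $q=p-6$.

Choose coordinates with $P=(0:0:1)$ in which $C$ is given by
$$f_3z^3+f_4z^2+f_5z+f_6=0,\qquad f_3=xy^2,$$
where $f_i(x,y)$ is a form of degree $i$. Let $L_1=\{x=0\}$ and $L_2=\{y=0\}$. The lines through $P$ induce an elliptic fibration on the $K3$-surface that doubly covers the plane with branch curve $C$. With $Z=f_3z$, its Weierstrass equation is
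$$Y^2=Z^3+f_4Z^2+f_3f_5Z+f_3^2f_6. \tag{2.1}$$
The *rank* of a fiber is the number of its components minus one. The fibers are as follows.

- A line other than $L_1,L_2$ has a reducible fiber only if it contains a singular point $Q\ne P$. This fiber has the Dynkin type of $Q$ and rank $\mu(Q)$.
- Over $L_1$ the surface (2.1) is singular, so the rank is at least $1$.
- If $p=5$, then $f_4\neq0$ on $L_2$, and the fiber over $L_2$ is $\mathrm I_n$ with $n\ge4$.
- Let $p\ge7$. In the chart $z=1$, blow up $P$ and use the coordinates $(\lambda,x)$, where $\lambda=y/x$. The transform of $C$ has a point $\mathbf A_{p-5}$ with a tangent $\lambda+cx=0$. If $c\ne0$, one root $Z$ is $O(\lambda^2)$, while the other two are asymptotic to $-c\lambda$ and their difference has order $\lambda^{(p-4)/2}$. So the fiber over $L_2$ is $\mathrm I_q^*$, of rank $p-2$. If $c=0$, then $p=7$ and the fiber is $\mathrm{IV}^*$, of rank $6>p-2$.
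- If $L_1$ or $L_2$ contains a singular point $Q\ne P$, then $f_4\ne0$ on this line, the fiber is of type $\mathrm I_n$, and $Q$ adds $\mu(Q)+1$ to $n$.

Thus the ranks add up to at least $1+(p-2)+(19-p)=18$. The Picard number is at most $20$, so equality holds. Hence the fiber over $L_1$ is $\mathrm I_2$ or $\mathrm{III}$, and the fiber over $L_2$ is $\mathrm I_4$ for $p=5$ and $\mathrm I_q^*$ for $p\ge7$. In particular, the $j$-invariant is not constant.

### 2.2. The skeleton

Normalize $j$ to have special values $0,1,\infty$. Let $d$ be its degree and $N$ the number of its poles. Write $[T]$ for the number of fibers of type $T$, and put $\epsilon=0$ if $p=5$ and $\epsilon=1$ otherwise. Summing over the fibers first the Euler numbers and then the Euler numbers minus the ranks, we get
$$24=d+6\epsilon+2[\mathrm{II}]+3[\mathrm{III}]+4[\mathrm{IV}]+8[\mathrm{IV}^*]+10[\mathrm{II}^*],$$
$$6=N+\epsilon+2\bigl([\mathrm{II}]+[\mathrm{III}]+[\mathrm{IV}]+[\mathrm{IV}^*]+[\mathrm{II}^*]\bigr).$$
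Modulo $3$, a zero of $j$ has order $1$ at $\mathrm{II}$ and $\mathrm{IV}^*$, order $2$ at $\mathrm{IV}$ and $\mathrm{II}^*$, and order $0$ elsewhere. A zero of $j-1$ has odd order only at $\mathrm{III}$. The Riemann–Hurwitz formula therefore gives
$$
\begin{aligned}
d+2\le\#j^{-1}\{0,1,\infty\}&\le N+\tfrac13\bigl(d+2[\mathrm{II}]+2[\mathrm{IV}^*]+[\mathrm{IV}]+[\mathrm{II}^*]\bigr)+\tfrac12\bigl(d+[\mathrm{III}]\bigr)\\
&=d+2-[\mathrm{II}]-[\mathrm{III}]-[\mathrm{IV}].
\end{aligned}
$$
So there are no fibers $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$, the function $j$ is ramified over $0,1,\infty$ only, and the zeros of $j$ and $j-1$ have the least orders allowed.

The *skeleton* is the graph $\operatorname{Sk}=j^{-1}[0,1]$ with vertex set $j^{-1}(0)$, drawn on the sphere of lines through $P$. Each of its regions is a disk containing one pole of $j$, and a pole of order $m$ lies in an $m$-gon. Let $R_1\ni L_1$ and $R_2\ni L_2$ be the two distinguished regions, and call the others *ordinary*. We have proved the following.

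**Proposition 2.2.1.** *The skeleton is connected. The region $R_1$ is a bigon, $R_2$ is a quadrilateral if $p=5$ and a $q$-gon otherwise, and each ordinary region has an odd number of sides. All vertices are trivalent, except for one monovalent vertex for each $\mathbf E_6$ point and one bivalent vertex for each $\mathbf E_8$ point. If $C$ has $e$ points of type $\mathbf E$, there are $8-2\epsilon-3e$ vertices of valency at least two.* ∎

Complex conjugation reflects the skeleton and affects neither $G$ nor the torus type. We may therefore consider skeletons up to reflection.

## 3. The Zariski–van Kampen relations

We fix some algebraic conventions, find the relation given by each region, and then compare relations from different regions.

### 3.1. Braid relations and central elements

Two elements $\beta_0,\beta_1$ of a group extend to a unique sequence $(\beta_n)_{n\in\mathbb Z}$ with constant product $w=\beta_n\beta_{n+1}$. It satisfies $\beta_{n+2}=w^{-1}\beta_nw$.

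We write $\{\beta_0,\beta_1\}_m=1$ for the relation $\beta_0\beta_1\beta_0\cdots=\beta_1\beta_0\beta_1\cdots$ with $m$ letters on each side. It says that the sequence is $m$-periodic. Hence two such relations imply the one whose length is their greatest common divisor.

Suppose that this relation holds with $m=2h+1$, and put $\Delta=w^h\beta_0=\beta_1w^h$. Then *conjugation by $\Delta$ interchanges $\beta_0$ and $\beta_1$*, and $\Delta^2=w^m$ commutes with both. Modulo $\Delta^2$, the elements $t=w^h$ and $u=\Delta$ satisfy
$$t^m=u^2=1,\qquad w=t^{-2},\qquad \beta_n=t^{n-1}ut^{-n}. \tag{3.1}$$

Since $C$ is irreducible, $G$ is generated by one conjugacy class, that of the meridians, and its abelianization is $\mathbb Z_6$. The following remarks apply to $G$ and to all its quotients.

- **(Z1)** If the quotient by a central subgroup is cyclic, then the group is abelian, hence cyclic. So, in proving that $G$ is cyclic, we may *kill* any element known to be central, that is, set it equal to $1$. We keep the notation $G$ for the quotient.
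- **(Z2)** A normal subgroup centralized by one meridian is central. In particular, suppose that $G=\langle t,u\rangle$ and that some power of $t$ is a meridian. If $u$ normalizes $\langle t^n\rangle$, then $t^n$ is central. If $u$ normalizes $\langle t\rangle$, then $G$ is cyclic.

### 3.2. The local relations

Let $V$ be the union of small punctured disks about $P$ in $L\smallsetminus C$, taken over all lines $L\ne L_1,L_2$ through $P$. It is homotopy equivalent to a torus. We keep the base point in $V$ and denote by $A\subset G$ the image of $\pi_1(V)$.

In the chart $z=1$, the abelian group $A$ is generated by two loops $a$ and $\eta$. Along $a$ the coordinate $x$ makes one positive turn and $y$ is constant, and along $\eta$ the roles are reversed. The element
$$\rho=(a\eta)^{-1}\in A$$
is a large counterclockwise circle in the $z$-plane $L\smallsetminus P$. We write $\alpha^\rho=\rho^{-1}\alpha\rho$.

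A *basis* in a general line $L$ is a standard triple of lassos about the three points of $C\cap(L\smallsetminus P)$, with $\alpha_1\alpha_2\alpha_3=\rho$. It generates $G$, see [vK]. Its image in $G$ is defined up to simultaneous conjugation by $A$, which affects none of the relations below.

The three points form a triangle, possibly flat. One has $j\in[0,1]$ exactly when the two shortest sides are equal. Hence over each region $R$ the triangle has a distinguished *short side*. A basis over $R$, or over its boundary, is *adapted to $R$* if $\alpha_1$ and $\alpha_2$ run together to the short side and encircle its two ends. This property persists as $L$ moves in $R$.

**Proposition 3.2.1.** *Let $(\alpha_1,\alpha_2,\alpha_3)$ be adapted to $R$.*

1. *If $R$ is an ordinary $m$-gon, then $\{\alpha_1,\alpha_2\}_m=1$.*
2. *If $R=R_1$, then $\alpha_3=a$. In particular, $a$ is a meridian.*
3. *If $R=R_2$ and $p=5$, then $(\alpha_1\alpha_2)^2=a\rho^3$. Equivalently, $\alpha_3^{-1}\rho\alpha_3^{-1}=a\rho^2$.*
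4. *If $R=R_2$ and $p\ge7$, then $\alpha_1\alpha_2=\eta$, so that $\alpha_3=b:=\eta^{-1}\rho$. Moreover, $\alpha_2=t^{-1}\alpha_1t$, where $t=b\eta^{(1-q)/2}\in A$.*

*Proof.* Move $L$ close to the pole of $j$ in $R$. Statement (1) is the usual relation at a point $\mathbf A_{m-1}$ or at a simple tangency. For the other statements, blow up $P$ and let $E$ be the exceptional curve.

(2) The lasso $\alpha_3$ encircles the branch that crosses $E$ transversally at $E\cap L_1$. The local complement of this branch and $E$ has abelian fundamental group. In it, $\alpha_3$ and $a$ both link the branch once and do not link $E$.

(3) After multiplying $x$ by a unit, $C\cup E$ is given near $E\cap L_2$ by $x(x-\lambda^2)=0$. The orbit of the base point under the action $(\lambda,x)\mapsto(e^{i\theta}\lambda,e^{2i\theta}x)$ is central in the local group and equals $\eta\rho^{-2}=(a\rho^3)^{-1}$. It is freely homotopic to an orbit in the fiber $\lambda=0$, which is a circle $|x|=\mathrm{const}$ traversed twice. In a nearby fiber this circle represents $(\alpha_1\alpha_2)^{-1}$.

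(4) The short side lies in a thin cone about the tangent $\lambda+cx=0$. The local complement of this cone and $E$ has abelian fundamental group. In it, $\alpha_1\alpha_2$ and $\eta$ both link the cone once and do not link $E$, so they are equal.

Now multiply both $\lambda$ and $x$ by $e^{i\theta}$, $0\le\theta\le2\pi$. The base point traces $\eta\rho^{-1}=b^{-1}$. In the fiber coordinate $x/\lambda$, the base point is at rest, the third point of $C$ stays far away, and the ends of the short side make $q$ positive half-turns about each other. Let $(\beta_n)$ be the sequence with $\beta_0=\alpha_1$ and $\beta_1=\alpha_2$. Each half-turn acts by $\beta_n\mapsto\beta_{n-1}$, so the monodromy relation is $b\beta_nb^{-1}=\beta_{n-q}$. Since $\eta\beta_n\eta^{-1}=\beta_{n-2}$, we obtain $t\beta_nt^{-1}=\beta_{n-1}$. ∎

### 3.3. Moving along the skeleton

At a vertex of $\operatorname{Sk}$ the triangle is equilateral. (At a type $\mathbf E$ point, use a nearby line.) The radial lassos, taken in cyclic order, form a sequence with $\alpha_i\alpha_{i+1}\alpha_{i+2}=\rho$, so that $\alpha_{i+3}=\alpha_i^\rho$. Any three consecutive terms form a basis. It is adapted to the region in which the side joining the first two points becomes short.

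About a monovalent vertex the curve looks like $z^3=\lambda^4$, so the triangle makes $4/3$ of a turn. This gives $\alpha_{i+4}=\alpha_i$. Hence
$$\alpha_i=\alpha_{i+1}^\rho\quad\text{and}\quad\rho^4\text{ is central}\qquad\text{(monovalent vertex)}. \tag{3.2}$$

Along an edge, the apex of an isosceles triangle passes through the midpoint of the base. The lassos about the ends of the base are not disturbed. Hence a basis $(\alpha,\beta,\gamma)$, with $\gamma$ encircling the apex, is replaced by $(\alpha,\alpha^{-1}\rho\beta^{-1},\beta)$.

We record these moves with Farey fractions. Fix a corner of a region $R$, and denote a radial basis adapted to it by $(g(0),g(1),g(\infty))$. Extend $g$ to a function on $\mathbb Q\cup\{\infty\}$ by the rule
$$g(r)\,g(s)\,g(r')=\rho\quad\text{for each Farey triangle } r<s<r'. \tag{3.3}$$
Here $s$ is the mediant of $r$ and $r'$, and $\infty=1/0$ is the largest fraction. All values of $g$ are meridians.

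A walk in $\operatorname{Sk}$ that starts at the chosen corner is a sequence of left and right turns. Copy it in the tree dual to the Farey tessellation, whose regions are labelled by $\mathbb Q\cup\{\infty\}$. A region of $\operatorname{Sk}$ is said to be *at $r$* if it borders the walk where the region $r$ borders the copy. Thus $R$ is at $\infty$, and its neighbors across consecutive sides are at consecutive integers.

By the description of the moves, the regions at the vertices of a Farey triangle $r<s<r'$ have the following adapted bases:
$$r:\ \bigl(g(s),g(r'),g(r)^\rho\bigr),\qquad s:\ \bigl(g(r'),g(r)^\rho,g(s)^\rho\bigr),\qquad r':\ \bigl(g(r),g(s),g(r')\bigr). \tag{3.4}$$
In particular, $g(r)=a$ if $R_1$ is at $r$, and an ordinary $m$-gon at an integer $n$ gives $\{g(n+1),g(\infty)\}_m=1$.

## 4. The possible skeletons

The bigon $R_1$ is bounded by two edges joining two distinct vertices. If all vertices of $\operatorname{Sk}$ are trivalent, we can erase $R_1$ and join the two loose edges into one. The result is a trivalent map $\operatorname{Sk}'$, and we say that $R_1$ is *inserted* in the new edge. This operation preserves the parity of the number of sides of every other region.

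A *lollipop* is a loop together with the third edge at its vertex, called its *stem*.

### 4.1. The case $\mathbf D_p$, $p\ge7$

A connected trivalent map on the sphere with four vertices and only odd regions is one of the following:

- **(a)** the tetrahedron;
- **(b)** three lollipops whose stems have a common end;
- **(c)** a circle, made of two *arcs*, with a lollipop attached inside at one vertex and another attached outside at the other.

Indeed, a double edge cannot bound a bigon, so the remaining edges at its ends leave on opposite sides. This forces (c). Without double edges, we get (b) if there is a loop and (a) if there is none.

Call a region *close* to $R_1$ if it is adjacent to $R_1$ or joined to it by an edge. If such a region is put at $\infty$ with a suitable corner, then $R_1$ is at $0$ or at $1/2$.

**Lemma 4.1.1.** *If $p\ge7$, one of the following holds.*

1. *$R_2$ is close to $R_1$ or adjacent to an ordinary monogon.*
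2. *$R_1$ is inserted in the stem of a lollipop, and the regions on both sides of its loop are ordinary.*
3. *$R_2$ is a monogon, and $R_1$ is inserted in a loop of (b), an arc of (c), or a loop of (c).*

*Proof.* If $e>0$, there are only three vertices of valency at least two. Two of them lie on $R_1$, and the third is joined to one of these. So every other region is close to $R_1$.

If $e=0$, then $\operatorname{Sk}'$ is (a), (b), or (c). In (a), every other region is close to $R_1$. An insertion in a stem gives (1) or (2). For the remaining insertions, the regions not adjacent to $R_1$ are monogons, with one exception: after an insertion in a loop of (c), there is a pentagon surrounding the other loop. If $R_2$ is this pentagon, (1) holds. ∎

### 4.2. The case $\mathbf D_5$

Let **(d)** be the map consisting of a square, a tripod joining three of its vertices, and a lollipop attached to the fourth. The tripod and the lollipop lie outside the square.

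**Lemma 4.2.1.** *If $p=5$, one of the following holds.*

1. *$R_2$ borders $R_1$ along one side and ordinary regions along the other three.*
2. *$R_2$ is bounded by a cycle of length two, with an edge inside that ends at a monovalent vertex.*
3. *$\operatorname{Sk}'$ is (d), $R_2$ is its square, and $R_1$ is inserted in the tripod or in the lollipop.*

*Proof.* Suppose that the boundary of $R_2$ is not a simple cycle. As all valencies are at most three, it runs twice along some edge. Then either (2) holds, or the whole skeleton is a path of length two or a pair of loops joined by an edge. The last two maps have no bigon.

Now let the boundary be a simple cycle. If $R_2$ is adjacent to $R_1$, then (1) holds. Otherwise the two regions have no common vertex, so $8-3e\ge6$ and $e=0$. Then $\operatorname{Sk}'$ consists of the square, four half-edges pointing out of it, and two more vertices. All its regions outside the square are odd.

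If two of these half-edges form a single edge, we get a bigon (for adjacent vertices) or two hexagons (for opposite vertices). If all four belong to one component outside the square, we get a prism, which has further quadrilaterals. Only (d) remains. ∎

### 4.3. Digression: the number of families

This subsection is not used below. It recovers, by essentially the original argument, the count in [D6] of $38$ deformation families without type $\mathbf E$ points.

By Riemann's existence theorem, an oriented trivalent map with regions $R_1,R_2$ as in Proposition 2.2.1 determines $j$. Hence it determines a Weierstrass equation $Y^2=\Phi(Z)$ with the prescribed fibers. To reach the form (2.1), one must shift $Z$ by a quartic form $Z_0$. Modulo $x$, this form is the double root of $\Phi$. Modulo $y^2$, it is the double root if $p=5$ and the root opposite to the short side if $p\ge7$. So $Z_0$ exists and is unique modulo $xy^2$, that is, up to a linear change of $z$.

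The resulting sextic has a point $\mathbf D_p$ and a point $\mathbf A_{m-1}$ for each ordinary $m$-gon, which gives $\mu=19$. It is irreducible, since two components could meet only at $P$, with intersection index $2$. The skeleton is constant under equisingular deformations, so the families correspond bijectively to the marked maps.

The rotation groups of (a), (b), (c) have orders $12$, $3$, $2$. For $p\ge7$ we choose an edge and a region, in $24$ ways. In case (1) of Lemma 4.2.1, erasing both $R_1$ and $R_2$ leaves (a), (b), or (c), and we choose a side of an edge, in $12$ ways. The rotation groups act freely on these choices. Finally, (d) has five edges off the square. The total is $(24+12)\bigl(\frac1{12}+\frac13+\frac12\bigr)+5=38$.

## 5. Proof of Theorem 1.2.1

We show that $G$ is cyclic unless $R_1$ is inserted in the loop of (d). That case is treated in Subsection 5.6. Proposition 3.2.1, formulas (3.3) and (3.4), and remarks (Z1) and (Z2) are used without further reference.

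### 5.1. The bigon in a stem

Suppose that $R_1$ is inserted in the stem of a lollipop whose loop separates two ordinary regions. This covers Lemma 4.1.1(2) and the stem of (d).

Put the surrounding region at $\infty$ and the monogon at $0$, so that $R_1$ is at $2$. Let $\beta=g(1)$. The monogon gives $g(\infty)=\beta$, whence $G=\langle\beta,a\rangle$ and $\rho=\beta a\beta$. Since $a$ commutes with $\rho$, we have $\{\beta,a\}_4=1$. The region at $\infty$ gives $\{\beta,a\}_m=1$ with $m$ odd. Thus $\beta=a$, and $G$ is cyclic.

### 5.2. A singular point of type $\mathbf D_p$, $p\ge7$

Put $R_2$ at $\infty$, take $t$ from Proposition 3.2.1(4), and let $u=t^{-1}g(0)$. Then $g(0)=tu$, $g(1)=ut$, and $G=\langle A,u\rangle$. The element $u^2=\eta t^{-2}$ lies in $A$, so it is central, and we kill it. Now $\eta=t^2$, $G=\langle t,u\rangle$, and
$$g(\infty)=t^q,\qquad\rho=t^{q+2},\qquad a=t^{-q-4},\qquad g(\tfrac12)=ut^qu.$$

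If $R_1$ or an ordinary monogon is at $0$, then $tu=a$ or $ut=t^q$, so $u\in\langle t\rangle$. If $R_1$ is at $\frac12$, then conjugation by $u$ interchanges $t^q$ and $t^{-q-4}$. As $q$ is odd, these two elements generate $\langle t\rangle$, so $u$ normalizes $\langle t\rangle$. This settles Lemma 4.1.1(1).

In the three cases of Lemma 4.1.1(3) we have $q=1$. With $v=utu$,
$$\rho=t^3,\quad a=t^{-5},\quad g(\tfrac12)=v,\quad g(\tfrac13)=ut^2v^{-1},\quad g(\tfrac23)=v^{-1}t^2u,\quad g(\tfrac14)=ut^2vt^{-2}u.$$
The stem of $R_2$ ends at the vertex $(0,\frac12,1)$.

**5.2.1. A loop of (b).** The other two loops of (b) enclose the regions at $\frac13$ and $\frac23$. Up to reflection, there is an ordinary monogon at $\frac23$, and $R_1$ is at $\frac14$.

The monogon gives $ut=v^\rho$, *i.e.*, $utu=t^3ut^{-2}$. Squaring this relation, we get $ut^2u=t^6ut^{-4}$. Rearranging it instead, we get $ut^2u=t^{-1}ut^3$. Hence $t^7$ commutes with $u$.

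The relation $g(\frac14)=a$ becomes $ut^5ut^{-4}u=t^{-5}$, *i.e.*, $(ut^5)^3=t^9$. So $t^9$ commutes with $u$ as well, and $G$ is abelian.

**5.2.2. An arc of (c).** Up to reflection, $R_1$ is at $\frac23$, and the other arc leads to an ordinary monogon at $\frac25$.

The bigon gives $v=t^2ut^5$, whence $ut^5u=t^{-2}ut$. The monogon gives $v=g(\frac13)^\rho$. After substituting for $v$, this reads $t^2ut^5=t^{-3}ut^{-3}ut$, whence $ut^5u=t^{-3}ut^{-4}$. Comparing the two expressions, we get $utu=t^{-5}$. So $G$ is cyclic.

**5.2.3. A loop of (c).** There is a pentagon at $0$ and a triangle at $\frac25$, and $R_1$ is at $\frac37$. Thus $\{ut,t\}_5=1$ and $ava=vav$.

The first relation reads $v^2t^2ut=tv^2t^2=:\Delta$. As $ut$ and $t$ generate $G$, the element $\Delta^2$ is central, and we kill it. Conjugating the first relation and the relation $\Delta^2=1$ by $u$, we obtain
$$vt^2v=t^2ut^2,\qquad (t^2v^3)^2=1.$$
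Since $ava=vav$ and $t$ commutes with $a$, the element $avt^2va=t^{-3}ut^{-3}$ commutes with $v$. Conjugating by $u$, we see that $(ut^{-3})^3$ commutes with $t$. It is therefore central, and we kill it.

Now $v^3=t^{-3}ut^{-3}$, and $(t^2v^3)^2=1$ says that $u$ inverts $t^4$. Kill $t^4$. The conjugate meridians $t$ and $ut=ut^{-3}$ then have orders dividing $4$ and $3$, respectively. So they are trivial.

### 5.3. A singular point of type $\mathbf D_5$, with $R_2$ adjacent to $R_1$

In case (1) of Lemma 4.2.1, put $R_2$ at $\infty$ and $R_1$ at $0$. Let $t=\rho$ and $u=g(n)g(n+1)$, which does not depend on $n$. Then $G=\langle A,u\rangle$, so $u^2=a\rho^3$ is central, and we kill it. Now $G=\langle t,u\rangle$ and
$$a=t^{-3},\qquad g(\infty)=ut,\qquad g(-1)=ut^3.$$
The ordinary regions at $-1$ and $-2$ give $\{t^{-3},ut\}_{2h+1}=1$ for some $h$ and $\{ut^3,ut\}_m=1$ for some odd $m$. With $w=ut^{-2}$, the first of these relations is
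$$t^{-3}w^ht^{-3}=w^{h+1}. \tag{5.1}$$
The second provides an inner automorphism $\gamma\mapsto\gamma'$ that interchanges $ut$ and $ut^3$ and therefore inverts $t^2$. Since $u't'=ut^3$, we can put
$$k=uu'=t^3(t')^{-1}.$$
The first expression shows that $u$ inverts $k$, and the second that $t^2$ commutes with $k$. So $w$ inverts $k$. The equality $(k^{-1}t^3)^2=(t')^2=t^{-2}$ shows that conjugation by any odd power of $t$ interchanges $k$ and $k_1:=t^8k^{-1}$.

By (5.1), conjugation by $w^{h+1}$ raises $k_1$ to the power $(-1)^h$, and conjugation by $w^h=t^3w^{h+1}t^3$ raises it to the power $(-1)^{h+1}$. Hence $w$ inverts $k_1$, and so it inverts $k_1k=t^8$. Thus $t^8$ is central, and we kill it. Now both $t$ and $u$ invert $k$. The subgroup $\langle k\rangle$ is normal and centralized by the meridian $ut$, so we kill $k$ too. Then $u'=u$ and $t'=t^3$.

Observe that if $t^iw^ht^i=w^{h+1}$ holds for two exponents $i=i_1,i_2$, then $t^{i_1-i_2}$ is inverted by both $w^h$ and $w^{h+1}$. It therefore commutes with $w$ and is central. We use this twice.

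First, apply the automorphism to (5.1). Since $w'=t^{-2}w^{-1}t^2$ and $t^8=1$, the result is equivalent to $tw^ht=w^{h+1}$. Hence $t^4$ is central, and we kill it.

Second, $t^2$ now inverts $w$. Conjugating $tw^ht=w^{h+1}$ by $t^2$ and taking inverses gives $t^{-1}w^ht^{-1}=w^{h+1}$. Hence $t^2$ is central, and we kill it.

Finally, $ut$ is conjugate to $a=t$, so $(ut)^2=1$. Thus $u$ normalizes $\langle t\rangle$, and $G$ is cyclic.

### 5.4. A monovalent vertex in $R_2$

In case (2) of Lemma 4.2.1, put $R_2$ at $\infty$, starting from its corner at the monovalent vertex. Let $t=\rho$, $b=g(\infty)$, and $u=tb^{-1}$. By (3.2), we have $g(0)=t^{-2}bt^2$ and $G=\langle t,u\rangle$, and $t^4$ is central. The element $u^2=a\rho^3$ is central as well. Kill both, so that $a=t$ and $b=ut$.

The region at $-1$ lies outside the cycle of length two, so it is not $R_2$. If it is $R_1$, then $u=a\,g(0)=t^{-1}ut^{-1}$, and $u$ normalizes $\langle t\rangle$.

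Otherwise $\{g(0),b\}_m=1$ with $m$ odd. The element $t^2b$ is conjugate to $ut^{-1}$, hence to $b^{-1}$, hence to $t^{-1}$. Therefore $(g(0)b)^2=(t^2b)^4=1$, which implies $\{g(0),b\}_4=1$. Thus $g(0)=b$, and $t^2$ is central. After killing it we have $(ut)^2=1$, and again $u$ normalizes $\langle t\rangle$.

### 5.5. The bigon in the tripod of (d)

Put the $m$-gon surrounding the lollipop at $\infty$ and the monogon at $0$. Then $R_2$ is at $2$. If $R_1$ is in the middle edge of the tripod, then $m=7$. Otherwise $m=9$ and, up to reflection, $R_1$ is at $4$.

The monogon gives $g(\infty)=g(1)$, so $g(1)$ and $g(2)$ generate $G$. Kill the corresponding central element $\Delta^2$, and apply (3.1) with $\beta_n=g(n+1)$:
$$t^m=1,\qquad\rho=t^{-3}u,\qquad g(2)=ut^{-1},\qquad g(4)=t^2ut^{-3}.$$
The region $R_2$ gives $a\rho^2=tut^{-3}utu$. Multiplying by $\rho^{-2}$ on the right, or by $\rho^{-1}$ on both sides, we get
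$$a=t\,(ut^{-3}ut^4u)\,t^3=(ut^4ut^{-3}u)\,t^4. \tag{5.2}$$

If $m=7$, the two bracketed words coincide, and (5.2) shows that they commute with $t$. So the meridian $a$ commutes with $t$ and $\rho$, which generate $G$. Hence $G$ is cyclic.

If $m=9$, then $a=t^2ut^{-3}$, and the first equality in (5.2) rearranges to $ut^4ut^6u=t^3ut$. As $t^6=t^{-3}$, the second equality becomes $t^2ut^6=t^3ut^5$. So $t$ and $u$ commute.

### 5.6. The curve of torus type

It remains to consider the insertion of $R_1$ in the loop of (d). The ordinary regions are a nonagon and three triangles, so the set of singularities is $\mathbf D_5\oplus\mathbf A_8\oplus3\mathbf A_2$.

Put the nonagon at $\infty$ and $R_1$ at $0$. Then there is a triangle at $1$, and $R_2$ is at $3$. Write $\beta_n=g(n)$ and $w=\beta_0\beta_1$. By (3.4), the elements $\beta_2$, $g(\infty)$, $a=\beta_0$ are consecutive terms of the $3$-periodic sequence of the triangle. Hence $\beta_2\,g(\infty)=\beta_0\beta_2$, and
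$$G=\langle\beta_0,\beta_1\rangle,\qquad\rho=\beta_1\beta_0\beta_2,\qquad a\rho=\rho a,\qquad\beta_3^{-1}\rho\beta_3^{-1}=\rho a\rho. \tag{5.3}$$

We claim that $w^3$ is central. Work modulo the central element $w^9$ and use (3.1). Then $a=t^{-1}u$, $\beta_3=t^2ut^{-3}$, and $\rho=ut^{-2}utut^{-2}$. The last two relations in (5.3) become
$$t^3\,ut^{-2}utu=utut^{-2}u\,t^3,\qquad t^3\,ut^{-2}ut^{-2}u\,t^6=ut^{-2}utu.$$
Put $\sigma=ut^{-2}$ and $\tau=t^3$, so that $\tau^3=1$. The two relations read $\tau\sigma^2\tau\sigma=\sigma\tau\sigma^2\tau$ and $\tau\sigma^3\tau^2=\sigma^2\tau\sigma$. In terms of $\tau_i=\sigma^i\tau\sigma^{-i}$, they are $\tau_0\tau_2=\tau_1\tau_3$ and $\tau_2=\tau_0\tau_3^{-1}$. It follows that
$$\tau_3=\tau_0\tau_1,\qquad\tau_2=\tau_0\tau_1^{-1}\tau_0^{-1}.$$
Conjugating the second formula by $\sigma$ gives $\tau_3=\tau_1\tau_2^{-1}\tau_1^{-1}$, that is, $\tau_1\tau_0\tau_1=\tau_0\tau_1^{-1}\tau_0$. On the other hand, $\tau_3^3=1$ gives $\tau_1\tau_0\tau_1=\tau_0^{-1}\tau_1^{-1}\tau_0^{-1}$. Comparing the two, we see that $\tau_1$ inverts $\tau_0$. Since $\tau_0^3=\tau_1^3=1$, this forces $\tau=1$. Thus $w^3=\tau^{-2}$ is trivial modulo $w^9$, which proves the claim.

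Return to the group $G$ itself. The sequence $(\beta_n)$ has periods $6$ and $9$, so $\{\beta_0,\beta_1\}_3=1$ and $\beta_3=a$. The last relation in (5.3) now gives
$$1=a^2\rho a=\beta_0\,w\,\beta_3\,w=\beta_0\beta_1\cdots\beta_5=w^3.$$
Hence $G$ is a quotient of $\bar{\mathbb B}_3$.

By (T2), this sextic is of torus type, so by (T1) there are epimorphisms $\bar{\mathbb B}_3\to G\to\bar{\mathbb B}_3$. The group $\bar{\mathbb B}_3\cong PSL(2,\mathbb Z)$ is finitely generated and residually finite, hence Hopfian. Therefore $G\cong\bar{\mathbb B}_3$. In all other cases $G$ is cyclic, so $G\cong\mathbb Z_6$, and by (T1) the sextic is not of torus type. This proves Theorem 1.2.1. ∎

## References

[AD] A. Akyol, A. Degtyarev, *Geography of irreducible plane sextics*, Proc. London Math. Soc. **111** (2015), 1307–1337; arXiv:1406.1491.

[BM] H. Behr, J. Mennicke, *A presentation of the groups $PSL(2,p)$*, Canad. J. Math. **20** (1968), 1432–1438.

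[CCR] C. M. Campbell, H. S. M. Coxeter, E. F. Robertson, *Some families of finite groups having two generators and two relations*, Proc. Roy. Soc. London Ser. A **357** (1977), 423–438.

[D1] A. Degtyarev, *Oka's conjecture on irreducible plane sextics*, J. London Math. Soc. **78** (2008), 329–351; arXiv:math/0701671.

[D2] A. Degtyarev, *Zariski $k$-plets via dessins d'enfants*, Comment. Math. Helv. **84** (2009), 639–671.

[D3] A. Degtyarev, *Plane sextics via dessins d'enfants*, Geom. Topol. **14** (2010), 393–433.

[D4] A. Degtyarev, *Plane sextics with a type $\mathbf E_8$ singular point*, arXiv:0902.2281.

[D5] A. Degtyarev, *Plane sextics with a type $\mathbf E_6$ singular point*, arXiv:0907.4714.

[D6] A. Degtyarev, *The fundamental group of a generalized trigonal curve*, Osaka J. Math. **48** (2011), 749–782; arXiv:0910.0100.

[D7] A. Degtyarev, *Topology of algebraic curves: an approach via dessins d'enfants*, De Gruyter, Berlin, 2012.

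[vK] E. R. van Kampen, *On the fundamental group of an algebraic curve*, Amer. J. Math. **55** (1933), 255–260.

[Ko] K. Kodaira, *On compact analytic surfaces, II, III*, Ann. of Math. **77** (1963), 563–626; **78** (1963), 1–40.

[N] M. Nori, *On certain elliptic surfaces with maximal Picard number*, Topology **24** (1985), 175–186.

[Z] O. Zariski, *On the problem of existence of algebraic functions of two variables possessing a given branch curve*, Amer. J. Math. **51** (1929), 305–328.
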